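# True mobility edges in one-dimensional models with one large quasi-period

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study tight-binding chains whose hopping and potential are analytic functions of a single phase with a very small frequency α/M. Tang and He proposed that such chains have mobility edges at the ends of the common part of the frozen energy bands. For their cosine examples these are only crossovers. We prove that an arbitrarily small typical analytic perturbation, with a narrow strip of analyticity of half-width h, creates true mobility edges. We obtain the exact large-M limit of the Lyapunov exponent on the spectrum, and hence the position of the edges, by matching energies at complex phase. The position depends on h. For every waveform, the prediction of Tang and He is recovered as h → 0.

## I. Introduction

A mobility edge is an energy that separates extended from localized states. In one dimension independent disorder localizes all states, so mobility edges are sought in quasi-periodic chains. The Aubry–André (AA) model [1] has a transition, but it occurs at all energies at once. Slowly varying potentials do produce mobility edges [2].

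Tang and He [3] proposed that dividing the AA frequency by a large integer M has the same effect. Their energy matching method freezes the phase and declares an energy extended if it lies in the band of every frozen chain. They supported this with numerics and a qualitative argument.

The rule cannot hold as stated, since the Lyapunov exponent of the AA model is constant on the spectrum for every irrational frequency [4]. The crossover had been described earlier as an "almost mobility edge" [5,6], and Ref. [5] observed that the states beyond it are easily localized by perturbations. Wilkinson [7] argued that localization at small frequency is decided by competition between tunneling in position and in momentum. Fedotov and Klopp [8] proved a criterion of this kind for a weak adiabatic cosine perturbation of a periodic operator on the line. On the lattice, exact edges for special models have been derived from Avila's global theory [9,10].

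In this paper we show when one large quasi-period does produce mobility edges, and where they lie. The main result is Theorem 2, an exact formula for typical analytic waveforms. It depends on the width of analyticity, which appears in neither Ref. [3] nor Refs. [7,8]. Theorem 3 shows that energy matching is correct in the limit of a narrow strip, with no assumption on the shape of the waveform.

The proofs use Avila's quantized acceleration [9] and complex phases in the manner of Sorets and Spencer [11]. They also adapt an idea of Hager [12], that small random perturbations restore classical asymptotics for non-self-adjoint operators. Determinants with slowly varying complex potentials are also studied in Ref. [13].

Section II introduces the model, and Section III states the results. They are proved in Section IV and applied to the models of Ref. [3] in Section V. Section VI gives a qualitative explanation and lists what remains open.

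## II. The large quasi-period model with a general waveform

Fix an irrational α > 0 and put ε = 2πα/M and q = ⌊2π/ε⌋. We consider

$$(H(x)u)_n=a_nu_{n+1}+a_{n-1}u_{n-1}+b_nu_n,\qquad a_n=a(x+n\varepsilon),\quad b_n=b(x+n\varepsilon).\tag{1}$$

A *waveform* is a pair (a,b) of 2π-periodic functions, real on ℝ, holomorphic in |Im z| < h and C¹ up to the boundary. We require that a be positive on ℝ and have no zeros in the closed strip. Let K bound |a|, |1/a|, |a′|, |b| and |b′| there. The sign of the hopping in Ref. [3] is removed by $u_n\mapsto(-1)^nu_n$.

The spectrum $\Sigma_M\subset[-3K,3K]$ does not depend on x. For large M it meets any given open subinterval of $[\min(b-2a),\max(b+2a)]$, as one sees by using plane waves cut off to √q sites as trial states.

**Typical waveforms.** Given a waveform $(a,b_0)$, let

$$b_\xi(z)=b_0(z)+\sum_{k\ge1}\sigma_k\big(\xi_ke^{-ikz}+\bar\xi_ke^{ikz}\big).\tag{2}$$

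The $\xi_k$ are independent and uniform in the unit disk. The $\sigma_k>0$ are fixed numbers with

$$\sigma_k=e^{-hk+o(k)},\qquad \vartheta:=\sum_k k\sigma_ke^{hk}<\infty .$$

The size ϑ may be arbitrarily small. The parameter ξ is chosen once, independently of M, and the resulting operator is exactly quasi-periodic with one frequency.

**Lyapunov exponents.** The transfer matrix acting on $(u_n,a_{n-1}u_{n-1})$ is

$$A(z)=\begin{pmatrix}2f(z)&-1/a(z)\\ a(z)&0\end{pmatrix},\qquad f=f_E=\frac{E-b}{2a}.$$

Let $L_M(E,y)$ be the Lyapunov exponent of $x\mapsto A(x+iy)$ over the rotation by ε, and put $L_M(E)=L_M(E,0)$. An energy in $\Sigma_M$ is *supercritical* if $L_M(E)>0$. It is *subcritical* if $L_M(E,y)=0$ for all small y. We use three known facts.

- **(F1)** For real E, $L_M(E,y)$ is even, convex and piecewise affine in y, with integer slopes. At a supercritical energy the slope at 0+ is at least 1 [9,14].
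- **(F2)** For almost every x, the spectrum is purely absolutely continuous on the subcritical set ([15], and [16, Theorems 3.5 and 8.2] for Jacobi matrices).
- **(F3)** The supercritical set carries no absolutely continuous spectrum, by the Ishii–Pastur theorem. If a is constant and α is Diophantine, there is Anderson localization on this set for all x outside a set of Hausdorff dimension zero [17, Theorem 1.1].

From (F1), for $E\in\Sigma_M$ and 0 < y < h,

$$L_M(E)\le\max\{0,\,L_M(E,y)-y\},\qquad\text{and }E\text{ is subcritical if }L_M(E,y)<y.\tag{3}$$

## III. Introducing complex energy matching

The frozen matrix A(z) has eigenvalues $\zeta^{\pm1}$ with |ζ| ≥ 1. Put

$$\lambda(z)=\log|\zeta|=\frac1\pi\int_0^\pi\log|2f(z)-2\cos p|\,dp,\qquad R(E,y)=\frac1{2\pi}\int_0^{2\pi}\lambda(x+iy)\,dx .$$

Thus λ = 0 exactly when f ∈ [−1,1]. The function R is continuous, and it is even and convex in y. By Jensen's formula, $\partial_yR$ is the average over p of half the number of zeros of f − cos p per period in |Im z| < y.

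The edges predicted in Ref. [3] are

$$E_-=\max(b-2a),\qquad E_+=\min(b+2a),$$

and R(E,0) = 0 exactly when $E_-\le E\le E_+$. We replace R(E,0) by

$$\Lambda(E)=\min_{0\le y\le h}\,[R(E,y)-y].\tag{4}$$

Two conditions on a real energy E will be used.

- **(H)** For some $0<y_0<h$, the curve $x\mapsto f_E(x+iy_0)$ misses [−1,1], and $\partial_yR(E,y_0)=1$.
- **(X)** The curve $x\mapsto f_E(x+ih)$ meets [−1,1] exactly once per period, transversally and at an interior point, and $s:=\partial_yR(E,h-)<1$.

Both are open under C¹ changes of the waveform and under changes of E. Under (X) we have Λ(E) = R(E,h) − h. Section V shows that (X) holds for the models of Ref. [3] when h is small.

**Theorem 1.** *Take any waveform, and let $E_M\in\Sigma_M$ converge to E as M → ∞.*

*(a) If $E_-<E<E_+$, or if Λ(E) < 0, then $E_M$ is subcritical for large M.*

*(b) $\limsup L_M(E_M)\le\max\{0,\Lambda(E)\}$.*

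*(c) If (H) holds at E, then $L_M(E_M)\to\max\{0,\Lambda(E)\}$. If also Λ(E) = 0 and Λ′(E) ≠ 0, then for large M a single point separates the subcritical from the supercritical spectrum in a fixed neighborhood of E.*

**Theorem 2 (exact formula).** *For almost every ξ, the waveform $(a,b_\xi)$ has the following property. Whenever $E_M\in\Sigma_M$ converge to an energy E satisfying (X),*

$$\lim_{M\to\infty}L_M(E_M)=\max\{0,\;R(E,h)-h\}.\tag{5}$$

**Theorem 3 (narrow strips).** *For every η > 0 and K there is $h_0>0$ with the following property. If $h<h_0$ and all the waveforms $(a,b_\xi)$ obey the bound K, then for almost every ξ,*

$$\limsup_{M\to\infty}\ \sup_{E\in\Sigma_M}|L_M(E)-R(E,0)|\le\eta .$$

Here R, Λ and $E_\pm$ always refer to the waveform actually used in (1). By compactness, the limits in Theorems 1 and 2 are uniform on compact sets of energies that satisfy the hypotheses.

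Under (X), the true mobility edges are therefore the sign changes of **R(E,h) − h**. For a general waveform, Theorems 1(a) and 3 confine all transitions to a neighborhood of $E_\pm$ that shrinks as h → 0.

Theorem 1 is the easy part. Part (c) is the usual computation for acceleration one (compare [10,18]), and it is a lattice form of Wilkinson's rule. The new ingredient is the lower bound in (5), where the frozen matrices fail to be hyperbolic on the relevant lines.

## IV. Verification of the mobility edges

All asymptotics are for M → ∞, with energies in a bounded set. For an interval of sites I = [m,n] and a base phase z, write

$$A_I=A(z+n\varepsilon)\cdots A(z+m\varepsilon),\qquad S_I=\sum_{j\in I}\lambda(z+j\varepsilon),\qquad P_I=\frac{\det(E-H_I(z))}{\prod_{j\in I}a_j},$$

where $H_I$ is the restriction of H to I. The first column of $A_I$ is $(P_{[m,n]},\,a_nP_{[m,n-1]})$. Its first row is $(P_{[m,n]},\,-P_{[m+1,n]}/a_m)$.

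We abbreviate $D(z)=P_{[0,q-1]}(z)$. Note that $S_{[0,q-1]}=qR(E,\operatorname{Im}z)+o(q)$.

We will use the following consequence of the Montgomery–Vaughan inequality [19]. If the points $x_j$ are d-separated modulo 2π and k runs over N consecutive integers, then

$$\sum_k\Big|\sum_jw_je^{-ikx_j}\Big|^2\ge\Big(N-\frac{2\pi}d\Big)\sum_j|w_j|^2.\tag{6}$$

### A. Frozen estimates

**Lemma 1.** *Uniformly for |I| ≤ q+1, we have $\|A_I^{\pm1}\|\le e^{S_I+o(q)}$. In particular, $L_M(E,y)\le R(E,y)+o(1)$.*

*Proof.* For fixed ℓ, a product of ℓ consecutive factors equals $A(z)^\ell+O_\ell(\varepsilon)$, and $\|A(z)^\ell\|\le C\ell e^{\ell\lambda(z)}$. Cut I into blocks of length ℓ, and let first M and then ℓ tend to infinity. The inverse has the same norm because the determinant is 1. The last claim follows from subadditivity. ∎

Where λ > 0, write $v=v_+e_++v_-e_-$ in the eigenvectors $e_\pm=(1,a\zeta^{\mp1})$. Let $\mathcal C(z)$ be the cone $|v_-|\le|v_+|$. It contains $e_1=(1,0)$, for which $v_-/v_+=-\zeta^{-2}$.

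**Lemma 2.** *Suppose that $\lambda\ge\lambda_0>0$ on the segment traversed by I, with |I| ≤ q+1. For large M:*

*(i) $A_I$ maps the initial cone into the final cone and multiplies norms in it by $e^{S_I+O(1)}$. Also $|P_I|=e^{S_I+O(1)}$.*

*(ii) If $A_Iv$ lies outside the final cone, then $\|v\|\ge e^{S_I-O(1)}\|A_Iv\|$.*

*Proof.* One step multiplies $v_+$ by ζ and $v_-/v_+$ by $\zeta^{-2}$. The change to the next eigenbasis is 1 + O(ε). Hence the cone is preserved and $v_+$ is multiplied by ζ(1 + O(ε)). After each step $|v_-/v_+|\le e^{-\lambda_0}$, so the first component $v_++v_-$ is comparable to the norm. This proves (i). The same argument for the inverse matrices proves (ii). ∎

The next lemma passes from one quasi-period to the infinite chain. It is a cone version of the avalanche principle [20].

**Lemma 3.** *Suppose that $\lambda(x+iy)\ge\lambda_0$ for $|x-x_b|\le r$, where r ≤ 1. Put $\gamma=\lambda_0r/4\pi$, $\Gamma=[x_b,x_b+\varepsilon)$ and R = R(E,y). If $|D(x+iy)|\ge e^{q(R-\gamma)}$ for all x ∈ Γ, then*

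$$L_M(E,y)\ge\frac1{q\varepsilon}\int_\Gamma\log|D(x+iy)|\,dx-o(1).$$

*Proof.* For x ∈ Γ write $A_{[0,q-1]}=T_2YT_1$, where $T_1$ and $T_2$ consist of the first and the last ⌊r/2ε⌋ factors. The corresponding sums satisfy $S_1,S_2\ge\gamma q-O(1)$.

Let v be a unit vector in the cone. Both $T_1v$ and $T_1e_1$ have norm $e^{S_1+O(1)}$, and their determinant is at most 1 in modulus. Hence

$$T_1v=\tau T_1e_1+v',\qquad |\tau|=e^{O(1)},\qquad \|v'\|\le e^{-S_1+O(1)}.$$

By Lemma 1, the first component of $A_{[0,q-1]}v$ is $\tau D+O(e^{q(R-2\gamma)+o(q)})$. So $\|A_{[0,q-1]}v\|\ge|D|/C$.

If $A_{[0,q-1]}v$ were outside the cone, Lemmas 2(ii) and 1 would bound its norm by $Ce^{-S_2}\|YT_1v\|\le e^{q(R-2\gamma)+o(q)}$. This is a contradiction, so it lies in the cone.

The orbit first returns to Γ after q or q+1 steps. The possible extra step preserves the cone and changes norms by a bounded factor. We can therefore iterate over successive returns, and the ergodic theorem gives the claim. ∎

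### B. Proof of Theorem 1

Part (b), and part (a) when Λ(E) < 0, follow from (3) and Lemma 1.

**The energy matching window.** Let $E_-<E<E_+$. We use one step of the averaging trick of Ref. [21]. For energies near E, the function p = arccos f is analytic on a thin strip, with sin p ≠ 0. The matrix

$$B=(a\sin p)^{-1/2}\begin{pmatrix}1&1\\ae^{-ip}&ae^{ip}\end{pmatrix}$$

diagonalizes A, and

$$B(z+\varepsilon)^{-1}A(z)B(z)=(1+\varepsilon F)\operatorname{diag}(e^{ip},e^{-ip})+O(\varepsilon^2),\qquad F=-B^{-1}B'.$$

The determinant of B is constant, and on ℝ its columns are complex conjugate. So the diagonal of F is imaginary on ℝ. Since $e^{ip}\ne e^{-ip}$, a further analytic conjugation 1 + O(ε) removes the off-diagonal terms of order ε.

On the line y = ε the diagonal entries now have moduli $e^{\mp(p(x+\varepsilon)-p(x))}+O(\varepsilon^2)$. Conjugation by $\operatorname{diag}(e^{-p(x)},e^{p(x)})$ makes the cocycle unitary up to O(ε²). Thus $L_M(E_M,\varepsilon)=O(\varepsilon^2)<\varepsilon$, and (3) gives (a).

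**Condition (H).** Apply Lemma 2 around the closed lines with y near $y_0$, at complex energies E′ near E. The cocycle is uniformly hyperbolic there, and $L_M(E',y)=R(E',y)+O(\varepsilon)$.

For real E′, the function R is affine in y near $y_0$ with slope 1, so $\Lambda(E')=R(E',y_0)-y_0$. By (F1), the slope of $L_M$ at $y_0$ is also exactly 1 for large M. Put $\ell_M(E')=L_M(E',y_0)-y_0$. Convexity gives $L_M\ge\ell_M$, and with (3) we get $L_M=\max\{0,\ell_M\}$ on the spectrum near E.

By uniform hyperbolicity $\ell_M$ is harmonic in E′, so it converges to Λ in C¹ on the real axis. If Λ has a simple zero at E, then $\ell_M$ has exactly one zero nearby. Where $\ell_M<0$, the spectrum is subcritical by (3). This proves (c). ∎

### C. Energies away from resonances

Call E *κ-resonant at* $x_0\in\mathbb R$ if it is within $e^{-\kappa q}$ of an eigenvalue of $H_I(x_0)$ for some interval I ⊂ [0,q−1].

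**Lemma 4.** *For every η > 0 there is κ > 0, depending only on η and K, such that the following holds for large M. Let |E| ≤ 3K, and let $x_0$ be within 2ε of a maximum point of λ on ℝ. If E is not κ-resonant at $x_0$, then $L_M(E)\ge R(E,0)-\eta$.*

*Proof.* Put $R_0=R(E,0)$. We may assume $R_0\ge\eta$, so that max λ ≥ η. The function λ has a modulus of continuity that depends only on K. Hence λ ≥ η/2 at all points of the strip within 2r of $x_0$, for some r = r(η,K) ≤ 1. Let γ = ηr/8π, and fix θ < min{γ/16, η/32}.

*Step 1: a lower bound at $x_0$.* Divide the period starting at $x_0$ into J = J(θ,K) equal arcs, such that λ varies by at most θ/8 on a neighborhood of each arc. On each arc either λ ≥ θ/16 throughout or λ ≤ 3θ/16 throughout. The last arc is of the first kind.

Going from left to right, we choose cut sites $n_1<\dots<n_{J-1}$ near the ends of the arcs. They split [0,q−1] into blocks $I_1,\dots,I_J$.

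For a block of the first kind, Lemma 2 gives $|P_I|=e^{S_I+O(1)}$. For a block of the second kind, Lemma 1 gives $\|A_Ie_1\|\ge e^{-S_I-o(q)}$. So one of two consecutive choices of its right end gives $|P_I|\ge e^{-S_I-o(q)}$. Altogether,

$$\prod_i|P_{I_i}|\ge e^{q(R_0-3\theta/8)-o(q)}.$$

By Cramer's rule, the Green's function $G=(E-H_{[m,q-1]})^{-1}$ satisfies

$$G(n,n)=\frac{P_{[m,n-1]}\,P_{[n+1,q-1]}}{a_nP_{[m,q-1]}}.$$

Non-resonance gives $|G(n,n)|\le e^{\kappa q}$. We use this at each cut and set κ = θ/2J. The result is $|D(x_0)|\ge e^{q(R_0-\theta)}$.

*Step 2: a lower bound on a segment.* Choose ρ so small that 2eρ < min{h,r} and $R(E,2e\rho)\le R_0+\theta/2$. By Lemma 1, $|D|\le e^{q(R_0+\theta)}$ on the disk $|z-x_0|\le2e\rho$.

We use Cartan's estimate [22, Ch. I, Theorem 11] in the following form. Let g be holomorphic in |z| ≤ 2eρ with g(0) = 1. Then log|g| ≥ −7 log max|g| in |z| ≤ ρ, outside disks whose radii sum to at most ρ/8.

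Apply this to $D/D(x_0)$. For some y ∈ [0,ρ/2], the segment $|x-x_0|\le\rho/2$ at height y misses the exceptional disks. On that segment,

$$|D|\ge e^{q(R_0-15\theta)}\ge e^{q(R(E,y)-\gamma)}.$$

Lemma 3 gives $L_M(E,y)\ge R_0-15\theta-o(1)$. By convexity and Lemma 1,

$$L_M(E)\ge2L_M(E,y)-L_M(E,2y)\ge R_0-31\theta-o(1).\qquad∎$$

### D. Proof of Theorem 2

Near the boundary of the strip, the high harmonics in (2) act like weak site disorder. They prevent cancellation in D. They also hardly move the spectrum, so only polynomially many energies need to be tested.

**Step 1: the set of full measure.** Fix rationals 0 < c < 1 and 0 < δ < h/2, and put y = h − δ. Let $\mathcal K$ be the set of integers in [cq,(1+2c)q].

Delete the harmonics k ≥ cq from the series in (2). Let $\mathcal E$ be the list of eigenvalues of the resulting matrices $H_I(m\varepsilon)$, for 0 ≤ m ≤ q and intervals I ⊂ [0,q−1]. This list has O(q⁴) entries, and it is independent of the $\xi_k$ with $k\in\mathcal K$.

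Fix $E'\in\mathcal E$, $k\in\mathcal K$ and x, and condition on all $\xi_j$ with j ≠ k. Let D = D(x+iy) be the determinant of the full operator at energy E′. The map $\xi_k\mapsto D$ is a polynomial map of ℝ² of degree at most q, with Jacobian

$$\mathcal J_k=|\partial D/\partial\xi_k|^2-|\partial D/\partial\bar\xi_k|^2 .$$

By Bézout's theorem, each value has at most q² regular preimages.

Let $\Phi(t)=t^{-2}(1+|\log t|)^{-2}$. This function is decreasing, and Φ(|w|) has integral 4π over ℂ. The area formula gives

$$\mathbb E\big[|\mathcal J_k|\,\Phi(|D|)\big]\le4q^2.$$

Integrate in x and sum over k and E′. The expectation of the result is O(q⁷). By Markov's inequality and the Borel–Cantelli lemma, almost every ξ satisfies

$$\sum_{E'\in\mathcal E}\sum_{k\in\mathcal K}\int_0^{2\pi}|\mathcal J_k|\,\Phi(|D(x+iy)|)\,dx\le q^9\tag{7}$$

for every rational pair c, δ and all large M. Fix such a ξ. The rest of the proof is deterministic.

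**Step 2: reduction to the list $\mathcal E$.** Let $E_M\to E$ be as in the theorem. By Theorem 1(b) we may assume Λ(E) > 0. Convexity gives $R(E,0)-\Lambda(E)\ge(1-s)h$.

Put η = (1−s)h/2. Theorem 1(b) shows that $L_M(E_M)<R(E_M,0)-\eta$ for large M. By Lemma 4, $E_M$ is κ-resonant at some mε with 0 ≤ m ≤ q.

Fix c with 2c < 1 − s. The deleted harmonics have size $O(e^{-chq})$ on ℝ. Hence there are $E'_M\in\mathcal E$ with

$$|E_M-E'_M|\le e^{-\kappa_1q},\qquad \kappa_1=\tfrac12\min\{\kappa,ch\}.\tag{8}$$

Let $x_c$ be the crossing point in (X), and put $x_b=x_c+\pi$. The hypothesis on λ in Lemma 3 holds at $x_b$ with a fixed γ, for all heights near h and all energies near E.

Put β = (1+2c)δ, and take δ so small that $3\beta<\min\{\kappa_1,\gamma\}$. By transversality we may also assume that $\lambda_E$ vanishes at exactly one point per period on the line y = h − δ. Write R = R(E,y).

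**Step 3: the Jacobian is large.** Work at energy $E'_M$, with x ∈ Γ. Put

$$w_n=\frac{\partial D}{\partial b_n}=-\frac{P_{[0,n-1]}P_{[n+1,q-1]}}{a_n}.$$

We claim that, uniformly in x,

$$\max_n|w_n|=e^{qR+o(q)}.\tag{9}$$

The upper bound is Lemma 1. For the lower bound, take an arc of small radius ρ around the zero of $\lambda_E$. Outside this arc, λ is bounded below for large M. Let $n_-$ be the last site before the arc and $n_+$ the first site after it.

Lemma 2 determines $|P_{[n_+,q-1]}|$. The first row of $A_{[n_-,q-1]}$ is the first row of $A_{[n_+,q-1]}$ multiplied by $A_{[n_-,n_+-1]}$. The inverse of the last matrix has norm at most $e^{C\rho q+o(q)}$. So for $n=n_--1$ or $n=n_-$,

$$|P_{[n+1,q-1]}|\ge\exp\big(S_{[n+1,q-1]}-C\rho q-o(q)\big).$$

For both values of n, Lemma 2 applies to $P_{[0,n-1]}$. Letting ρ → 0 proves (9).

With $x_n=x+n\varepsilon$, we have

$$\frac{\partial D}{\partial\xi_k}=\sigma_ke^{ky}\sum_nw_ne^{-ikx_n},\qquad\frac{\partial D}{\partial\bar\xi_k}=\sigma_ke^{-ky}\sum_nw_ne^{ikx_n}.$$

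The q points $x_n$ are ε-separated modulo 2π, and $|\mathcal K|\ge2\pi/\varepsilon+1$ for large M. By (6) and (9), the first sum has modulus $e^{qR+o(q)}$ for some $k\in\mathcal K$.

For this k we have $\sigma_ke^{ky}\ge e^{-\beta q-o(q)}$. The second derivative above is smaller than the first by a factor $e^{-2ky+o(q)}$, which tends to zero. Thus $\mathcal J_k\ge e^{2q(R-\beta)-o(q)}$, and (7) yields

$$\int_\Gamma\Phi(|D(x+iy)|)\,dx\le e^{-2q(R-\beta)+o(q)}.\tag{10}$$

**Step 4: the determinant is large.** Lemma 1 and Cauchy's estimate on disks of radius 1/q bound $\partial_xD$ and $\partial_ED$ by $e^{qR+o(q)}$.

Suppose that $|D|\le e^{q(R-3\beta)}$ at some point of Γ. Then $|D|\le2e^{q(R-3\beta)}$ on a subinterval of length $e^{-3\beta q-o(q)}$. The integral in (10) would then be at least $e^{-2qR+3\beta q-o(q)}$, a contradiction. So $|D|\ge e^{q(R-3\beta)}$ on all of Γ.

It follows that $\Phi(|D|)\ge|D|^{-2}/Cq^2$ on Γ. Jensen's inequality and (10) now give

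$$\frac1{q\varepsilon}\int_\Gamma\log|D(x+iy)|\,dx\ge R-\beta-o(1).$$

By (8) and $3\beta<\kappa_1$, replacing $E'_M$ by $E_M$ changes D by a factor 1 + o(1). Lemma 3 therefore applies at $E_M$. Since $R\ge R(E,h)-s\delta$, we obtain

$$L_M(E_M,h-\delta)\ge R(E,h)-(1+2c+s)\delta-o(1).\tag{11}$$

**Step 5: return to the real phase.** The coefficient 1 + 2c + s is less than 2. Suppose that the right slope of $L_M(E_M,\cdot)$ at h − δ were at least 2 for infinitely many M. Then (11) would contradict Lemma 1 at a fixed height close enough to h.

The slopes are integers, so for large M they are at most 1 on all of [0,h−δ]. Hence

$$L_M(E_M)\ge L_M(E_M,h-\delta)-(h-\delta)\ge R(E,h)-h-(2c+s)\delta-o(1).$$

Letting δ → 0 completes the proof. ∎

### E. Proof of Theorem 3

The upper bound is Lemma 1. For the lower bound, take κ from Lemma 4 and set $h_0=\kappa/4$. It suffices to prove that almost surely, for large M, no energy is κ-resonant at both mε and mε + ε/2 for any 0 ≤ m ≤ q. This is a Wegner-type estimate [23].

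Fix m. The 2q points mε + jε/2, 0 ≤ j < 2q, are (ε/2)-separated modulo 2π. By (6) with N = 4q, we can choose coefficients $|d_k|\le1$ such that

$$Q(x)=\sum_{k=1}^{4q}\big(d_ke^{-ikx}+\bar d_ke^{ikx}\big)$$

equals 1 at the points with even j and 0 at those with odd j.

Move ξ along the line ξ + τv, τ ∈ ℝ, where $v_k=d_k/\sigma_k$. Every eigenvalue of every $H_I(m\varepsilon)$ shifts by τ, while those of every $H_I(m\varepsilon+\varepsilon/2)$ stay fixed. So on each such line, a double resonance occurs only for a set of τ of measure $O(q^6e^{-\kappa q})$.

Consider the polydisk of $(\xi_1,\dots,\xi_{4q})$. By Cauchy's projection formula, |v| times the volume of its projection along v equals $\frac2\pi\sum|v_k|$ times its own volume. Since $\sum|v_k|\le e^{4hq+o(q)}$, Fubini's theorem bounds the probability of a double resonance by $e^{-(\kappa-4h)q+o(q)}$. This is summable over m and M, and the Borel–Cantelli lemma applies. ∎

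## V. The mobility edges of the AA models

The three examples of Ref. [3] have the form

$$a=t+w\cos x,\qquad b_0=\mu\cos(x+\phi),\qquad |w|<t,$$

where their constant shift of the hopping is absorbed into t. We take h with |w| cosh h < t. Put

$$r(p)=|\mu e^{i\phi}+2w\cos p|,\qquad y_E(p)=\operatorname{arccosh}\max\Big\{1,\frac{|E-2t\cos p|}{r(p)}\Big\}.$$

By Jensen's formula, the average of $\log|E-b_0-2a\cos p|$ on the line of height y is $\log(r/2)+\max\{y,y_E\}$. Hence

$$\Lambda(E)=\Lambda_\infty+\frac1\pi\int_0^\pi\big(y_E(p)-h\big)_+dp,\qquad\Lambda_\infty=\frac1\pi\int_0^\pi\log\frac{r(p)}{t+\sqrt{t^2-w^2}}\,dp.\tag{12}$$

For $E\ge E_+$, each $y_E(p)$ is nondecreasing in E. So Λ is nondecreasing there, and it is strictly increasing where $\Lambda>\Lambda_\infty$.

**The unperturbed models have no mobility edge.** This follows from the argument of Refs. [9,24]. Consider the entire cocycle with rows $(E-b_0(z),-a(z-\varepsilon))$ and $(a(z),0)$. Its exponent is convex in y, and for small y it differs from $L_M(E,y)$ by a constant.

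By continuity of Lyapunov exponents [25], this exponent minus y has a limit as y → ∞ that does not depend on E. So all its slopes are at most 1. By (F1), $L_M$ is then constant on $\Sigma_M$.

**AA model with modulated potential.** Let w = φ = 0 and 0 < μ < 2t. Energy matching predicts edges at ±(2t − μ).

**Corollary.** *Suppose that the equation*

$$\frac1\pi\int_0^\pi\Big(\operatorname{arccosh}\max\Big\{1,\frac{|E-2t\cos p|}{\mu}\Big\}-h\Big)_+dp=\log\frac{2t}\mu\tag{13}$$

*has a root $E_c$ in (2t−μ, 2t+μ), as it does for all small h. Let η > 0, and let ϑ in (2) be small enough. Then for almost every ξ and all large M, the spectrum is subcritical in $|E|\le E_c-\eta$ and supercritical in $|E|\ge E_c+\eta$.*

*For Diophantine α, such as the golden mean, and almost every phase, the first region is purely absolutely continuous and the second is Anderson localized. As h → 0,*

$$E_c=2t-\mu+\sqrt{8t\mu}\,\Big(1-\frac1\pi\arccos\big(1-\tfrac\mu t\big)\Big)h+o(h).\tag{14}$$

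*Proof.* Here $\Lambda_\infty=\log(\mu/2t)<0$ and Λ is even. For |E| ≤ 2t − μ we have R(E,0) = 0 and $\partial_yR(E,0+)<1$, so Λ < 0. By monotonicity, Λ < 0 for $|E|<E_c$ and Λ > 0 for $|E|>E_c$.

The curve $f_E(x+ih)$ is an ellipse that crosses ℝ transversally at (E ± μ cosh h)/2t. Let $E_c\le E\le2t+\mu$. The right crossing lies beyond 1, and the left crossing lies below 1. Since $\Lambda>\Lambda_\infty$, we have $y_E(\pi)>h$. This says that the left crossing lies above −1, and it also gives s < 1. So (X) holds, and the same is true for negative energies by symmetry.

Condition (X) is open and Λ depends continuously on the waveform. The spectral claims now follow from Theorems 1 and 2, together with (F2) and (F3).

For (14), write $\Lambda=R(E,0)-\frac1\pi\int_0^\pi\min\{y_E,h\}\,dp$. Expanding λ near x = π gives

$$R(2t-\mu+\Delta,0)=\frac{\Delta}{\sqrt{8t\mu}}+o(\Delta).$$

At E = 2t − μ, we have $y_E(p)>0$ exactly when cos p < 1 − μ/t. Equating the two terms of Λ gives (14). ∎

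**AA model with modulated hopping and potential.** Let w and φ be arbitrary, with $E_-<E_+<E_{\rm top}:=\max(b_0+2a)$. For $E_+\le E\le E_{\rm top}$, the function f is nonconstant on ℝ, with max f ≥ 1 and −1 < min f ≤ 1.

The numerator of f′ is a trigonometric polynomial of degree one. So f has exactly two critical points $x_*$, both nondegenerate. For small h, uniformly in E, the curve f(x+ih) crosses ℝ exactly twice and transversally, at the values

$$f(x_*)-\tfrac12f''(x_*)h^2+O(h^3).$$

One value exceeds 1 and the other lies in (−1,1). In the strip, f − cos p has at most two zeros per period, and none when p is near π. Thus s < 1 and (X) holds.

For small h we therefore have $\Lambda(E_+)<0<\Lambda(E_{\rm top})$, and (12) has exactly one zero between these energies. As in the corollary, this zero is the upper mobility edge of the typically perturbed model, up to an error that vanishes with ϑ. The lower edge is treated in the same way.

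## VI. Qualitative explanation of the emergence of mobility edges

This paragraph is interpretation and is not used in the proofs. Outside $[E_-,E_+]$ the chain is a row of wells, coupled through barriers with amplitude $e^{-qR(E,0)}$. Successive wells differ only in how the lattice is aligned with the waveform. For an analytic waveform the resulting detuning of their levels is also exponentially small, of order $e^{-q(R(E,0)-\Lambda(E))}$. Localization occurs when detuning exceeds coupling, that is, when Λ(E) > 0. Energy matching accounts for the barriers but not for the smallness of the detuning. A narrow strip makes the detuning rate small, which is why the rule becomes correct as h → 0.

The results have the following limits.

- The words "almost every" cannot be dropped from Theorem 2. The pure cosine, restricted to a narrow strip, violates (5).
- Under (X), the transition is confined to an interval that shrinks as M → ∞. We do not claim that it is a single point at finite M, and we do not estimate how large M must be.
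- When neither (H) nor (X) holds, we obtain the bounds of Theorems 1 and 3 but no exact formula.
- For modulated hopping, the localized side is established in the sense of a positive Lyapunov exponent and absence of absolutely continuous spectrum.
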